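# Rotating Floer cylinders: a short proof of Shelukhin's theorem on the Hofer–Zehnder conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelukhin's theorem on periodic points of Hamiltonian diffeomorphisms, over every field and with degenerate fixed points allowed. It uses only ordinary Floer complexes. In characteristic zero it is a counting argument: low-energy Floer cylinders of a large prime iterate come in $p$-tuples. In positive characteristic we also make all fixed points hyperbolic, after which $\mathbb Z/p$ acts on the whole Floer complex of the $p$-th iterate.

## 1. Introduction

Let $(M,\omega)$ be a closed connected monotone symplectic manifold of dimension $2n>0$. For a Hamiltonian diffeomorphism $\phi$, let $\mathrm{Fix}(\phi)$ be the set of its *contractible* fixed points. When this set is finite, put

$$N(\phi;\mathbb K)=\sum_{x\in \mathrm{Fix}(\phi)}\dim_{\mathbb K}HF^{\rm loc}(\phi,x;\mathbb K).$$

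**Theorem** (Shelukhin [Sh, Theorem A]). *Suppose that the even quantum homology of $M$ over a field $\mathbb K$ is semisimple, that $\mathrm{Fix}(\phi)$ is finite, and that $N(\phi;\mathbb K)>\dim H_*(M;\mathbb K)$. Then $\phi$ has infinitely many contractible periodic points. If $\operatorname{char}\mathbb K=0$, then $\phi$ has a simple contractible $p$-periodic point for every sufficiently large prime $p$.*

### Previous proofs

Shelukhin shows that semisimplicity bounds the lengths of all finite bars in Floer barcodes, whereas the total bar length grows under iteration. The growth is the hard part. It rests on $\mathbb Z/p$-equivariant Floer homology, built from Floer equations coupled to Morse flow lines on $S^\infty$. It also needs the local invertibility of the equivariant pair-of-pants product, due to Seidel [Se] and Shelukhin–Zhao [ShZ]. Degenerate points are handled by local equivariant Floer homology and homological perturbation.

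Allais [Al] treated $\mathbb CP^n$ by generating functions, and Shelukhin's appendix to that paper gives a second derivation of the growth inequality. Çineli, Ginzburg and Gürel [CGG] gave a simpler proof of a weaker statement, for strongly nondegenerate maps over $\mathbb F_2$. They follow the shortest bar, and still use Seidel's theory. The extensions [AL, BX1] and the recent work [BX2, BSWX] also use equivariant Floer homology.

### What is new

The statement is Shelukhin's. The contribution here is the proof, which rests on two observations.

1. **Counting replaces equivariant Floer theory in characteristic zero (§§4–5).** Suppose $\phi^p$ has no new fixed points. Time rotation then fixes every generator of its Floer complex, so modulo $p$ only $p$-fold covered cylinders contribute to the differential. Apart from local ones, these have energy at least $p\delta$, where $\delta$ is the action gap of $\phi$. This contradicts the bound on bars. No equivariant homology, equivariant product or Smith inequality is needed.

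2. **Hyperbolicity makes the symmetry strict (§6).** A $C^1$-small change of the Hamiltonian makes all fixed points hyperbolic. Covered cylinders then have index at least $p$, so $\mathbb Z/p$ acts on the ordinary Floer complex. We use this in positive characteristic. There we still use Seidel's branched cover, but the Smith inequality reduces to one parametrized moduli problem and the homology of a cyclic group.

We quote no result from [Sh], [Se] or [ShZ]. The Floer-theoretic inputs are the non-equivariant facts in §2 and standard transversality, compactness and gluing.

## 2. Standard facts

Scale $\omega$ so that $[\omega]=2c_1$ on $\pi_2(M)$. If $\omega$ vanishes on $\pi_2(M)$, then $[pt]*[pt]=0$ and semisimplicity fails. So $\omega(\pi_2(M))=\lambda\mathbb Z$ for a positive even integer $\lambda$.

Let $\Lambda=\mathbb K[q^{\pm1}]$, where $q$ lowers degree and action by $\lambda$. Put $QH=H_*(M;\mathbb K)\otimes\Lambda$. The quantum product has degree $-2n$ and unit $[M]$. Semisimplicity is meant over $\mathbb K((q))$. We use only its consequence that $QH_{ev}$ is *reduced*, meaning that it has no nonzero nilpotents.

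Let $H$ be a 1-periodic Hamiltonian generating $\phi$. Write $H^{(k)}$ for $H$ regarded as $k$-periodic; it generates $\phi^k$. We consider only contractible orbits. A capped orbit $\bar x$ has action $\mathcal A(\bar x)=\int H\,dt-\int_{\bar x}\omega$ and, when nondegenerate, Conley–Zehnder index $\mu(\bar x)$. The actions form a closed $\lambda$-periodic null set $\mathrm{Spec}(H)$. A *window* for $H$ is a bounded open interval with endpoints outside $\mathrm{Spec}(H)$.

A *cylinder* is a finite-energy solution of $\partial_su+J_t(\partial_tu-X_H)=0$. It is *trivial* if $\partial_su\equiv0$. For nondegenerate $H$, its energy is the drop in $\mathcal A$ and its index is the drop in $\mu$. A nontrivial regular cylinder has index at least 1. Signs are defined by canonical orientation lines [FH, Z], so they are natural under isomorphisms of the data.

**(F1) Stability** [BPS]. The filtered homology $HF^I$ is constant along a path of Hamiltonians for which $I$ remains a window. Orbits and their actions converge under $C^1$-limits of Hamiltonians. Hence $HF^I(H')\cong HF^I(H)$ for all $H'$ sufficiently $C^1$-close to $H$. This also defines $HF^I(H)$ for degenerate $H$.

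**(F2) Barcodes** [PS, UZ]. If $\mathrm{Fix}(\phi)$ is finite, the groups $HF^{<a}(H)$ have a barcode. It is invariant under translation by $\lambda$, and its endpoints lie in $\mathrm{Spec}(H)$. By the long exact sequence,

$$\dim HF^I(H)=\#\{\text{bars with exactly one endpoint in } I\}.\tag{1}$$

For a small window around $c$, this group is the sum of the local Floer homologies of the capped orbits of action $c$ [GG]. Up to translation there are therefore $N=N(\phi;\mathbb K)$ endpoints, $B=\dim H_*(M;\mathbb K)$ infinite bars, and $(N-B)/2$ finite bars. For nondegenerate $H$, the filtered complex $CF(H)$ is a direct sum of complexes $\Lambda\xi$ and $\Lambda\zeta\xrightarrow{\cong}\Lambda\eta$, one for each of these bars.

**(F3) Products** [Sc, MS, KS]. There are associative products

$$HF^{<a}(H)\otimes HF^{<b}(K)\to HF^{<a+b}(H\#K),$$

where $H\#K$ generates the composed flow. They commute with raising the level, and they give the quantum product when $a=b=\infty$. The group $HF^{<a}(0)$ is the subspace of $QH$ spanned by the classes $q^j\alpha$ with $-j\lambda<a$. For $a>0$, the class $[M]\in HF^{<a}(0)$ acts by raising the level.

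**(F4) Duality** [EP, U]. Let $\bar H$ generate the inverse flow. Let $c(e,H)$ be the infimum of the $a$ for which $e\in QH\setminus\{0\}$ comes from $HF^{<a}(H)$. Then

$$c(e,H)=-\inf\{c(b,\bar H): \text{the coefficient of } q^0[pt] \text{ in } e*b \text{ is nonzero}\}.$$

## 3. Consequences of semisimplicity

**Lemma 1.** *If $QH_{ev}$ is reduced over a field of characteristic zero, then it is reduced over $\mathbb F_p$ for all large $p$.*

*Proof.* The ring $R=QH_{ev}(M;\mathbb Z)/\text{torsion}$ is reduced, and it is free of finite rank over $\mathbb Z[q^{\pm1}]$. So $R\otimes\mathbb Q(q)$ is a product of fields of characteristic zero, and the trace form of $R$ has nonzero determinant in $\mathbb Z[q^{\pm1}]$. For large $p$ this determinant is nonzero modulo $p$, and $QH_{ev}(M;\mathbb F_p)=R/p$. Nilpotents lie in the kernel of the trace form, so they vanish. ∎

**Lemma 2.** *If $QH_{ev}$ is reduced over $\mathbb F_p$, then $\pi_1(M)$ has no element of order $p$.*

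*Proof.* Since $[pt]*[pt]\ne0$, some Gromov–Witten invariant $\langle pt,pt,\alpha\rangle\in\mathbb F_p$ is nonzero. It counts spheres through two points $x_0,x_1$ and a cycle $\alpha$. Lift these spheres to the universal cover through a fixed lift of $x_0$. The invariant becomes a sum $\sum m(\tilde x_1)$ over the lifts of $x_1$, with finitely many nonzero terms.

Move $\tilde x_1$ along a generic path in the cover. The usual cobordism argument shows that $m(\tilde x_1)\in\mathbb F_p$ is the same for all lifts. Since the sum is nonzero, $\pi_1(M)$ is finite of order prime to $p$. ∎

The next bound is [Sh, Theorem B], with $4n$ in place of $8n$. The proof condenses ideas from [EP, KS, Sh].

**Proposition 3.** *If $QH_{ev}$ is reduced, then every finite bar has length at most $4n$.*

*Proof.* The finite-dimensional reduced algebra $QH_{2n}$ is a product of fields. Let $e$ be the unit of one factor, and let $\varepsilon>0$. By (F4) there is $b\in QH_0$ with

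$$e*b\neq0,\qquad c(e,H)+c(b,\bar H)<\varepsilon .$$

The element $q^{-2n}(e*b)^{\lambda}$ is nonzero and lies in the field $e*QH_{2n}$. Hence $e*b*w=e$ for some $w\in QH_{4n}$. Every monomial $q^j\alpha$ of degree $4n$ has action $-j\lambda=4n-\deg\alpha\le4n$. So $e$ and $b*w$ have lifts

$$\hat e\in HF^{<s}(H),\qquad \hat b\in HF^{<t}(\bar H),\qquad s+t=4n+\varepsilon,$$

and $\hat e*\hat b=e$ in $HF^{<4n+\varepsilon}(0)\subset QH$.

Suppose $z\in HF^{<a}(H)$ maps to zero in $HF(H)$. Then $\hat b*z=0$, because $HF^{<a+t}(0)$ injects into $QH$. Therefore

$$e*z=\hat e*(\hat b*z)=0\quad\text{in } HF^{<a+4n+\varepsilon}(H).$$

The elements $e$ sum to $[M]$, so $z$ vanishes at level $a+4n+\varepsilon$. ∎

## 4. Rotating cylinders

Fix a prime $p$ and put $G=\mathbb Z/p$. From now on, Floer complexes have coefficients in $\mathbb F_p$.

In this section $H$ and $H^{(p)}$ are nondegenerate, as they are for generic $H$. The almost complex structure $J$ is **1-periodic**. Then $G$ acts on $p$-periodic orbits and cylinders by $t\mapsto t+1$. We call the fixed ones *iterated*. They are the $p$-fold covers $x^p$ and $v^p$ of 1-periodic orbits and cylinders.

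Rotation preserves action, so it fixes every capping of an iterated orbit. It acts on the corresponding generator by a sign whose $p$-th power is 1. Over $\mathbb F_p$ it therefore fixes that generator.

**Lemma 4.**

(a) *If a $p$-periodic cylinder satisfies $u(s+s_0,t+j)\equiv u(s,t)$ for some $s_0\in\mathbb R$ and $0\ne j\in G$, then it is iterated.*

(b) *For generic 1-periodic $J$, all 1-periodic cylinders and all non-iterated $p$-periodic cylinders are regular.*

*Proof.* (a) Applying the identity $p$ times gives $u(s+ps_0,t)=u(s,t)$. Since the energy is finite, either $s_0=0$ or $u$ is trivial. In both cases $u$ is fixed by $j$, which generates $G$.

(b) Trivial cylinders are regular, and the 1-periodic case is [FHS, Theorem 5.1]. Let $u$ be nontrivial and non-iterated, and extend it to $s=\pm\infty$. The same Sard–Smale argument applies if, at a dense set of points, the map

$$(s,t)\mapsto (t \bmod 1,\ u(s,t))$$

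is an immersion and takes a value that it takes nowhere else. Indeed, a 1-periodic variation of $J$ supported near such a value changes the equation only near $(s,t)$. These variations force every cokernel element of the universal linearization to vanish there.

By [FHS, Lemma 4.1 and Theorem 4.3], the zeros of $\partial_su$ are isolated, and the required property holds on an open dense set if $t \bmod 1$ is replaced by $t\bmod p$. Put $u'(s,t)=u(s,t+j)$ with $0\ne j\in G$. It remains to show that the closed set

$$\{(s,t): u(s,t)\in u'([-\infty,\infty],t)\}$$

has empty interior.

Suppose it contains an open set $U$. Shrink $U$ so that $(t,u)$ embeds it as a surface. The image of $(t,u')$ is covered by two curves, countably many points, and countably many compact embedded discs on which $\partial_su'\neq0$. By Baire's theorem we may shrink $U$ so that its image lies in one of these discs.

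Then $u(s,t)=u'(\sigma(s,t),t)$ on $U$, with $\sigma$ smooth. The two Floer equations give

$$(\partial_s\sigma-1)\,\partial_su'+(\partial_t\sigma)\,J\partial_su'=0 .$$

So $\sigma=s+s_0$ locally. By unique continuation, $u(s,t)=u(s+s_0,t+j)$ everywhere. This contradicts (a). ∎

**Lemma 5.** *Let $0<R\le\infty$. Suppose that every $p$-periodic cylinder of energy at most $R$ and index at most 1 is regular for $J$. Then the terms of the Floer differential of $H^{(p)}$ that lower action by at most $R$ can be computed using $J$. They commute with $G$.*

*Proof.* Take $p$-periodic structures $J_\nu\to J$ that are generic in the usual sense. Consider a Gromov–Floer limit of index-one $J_\nu$-cylinders of energy at most $R$. Each nontrivial cylinder in the limit contributes at least 1 to the index, and each sphere contributes at least 2. So the limit is a single regular cylinder. The same reasoning gives compactness for $J$ itself.

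By the implicit function theorem, the signed counts for $J$ and $J_\nu$ agree for large $\nu$. Rotation is a symmetry of $(H,J)$, so it preserves these counts. ∎

## 5. The counting argument and characteristic zero

Suppose $\mathrm{Fix}(\phi)$ is finite. Let $\delta>0$ be the least distance between distinct points of $\mathrm{Spec}(H)$.

**Proposition 6.** *Suppose that*

(i) $\mathrm{Fix}(\phi^p)=\mathrm{Fix}(\phi)$;

(ii) *no $D\phi_x$ with $x\in\mathrm{Fix}(\phi)$ has a primitive $p$-th root of unity as an eigenvalue.*

*Then every finite bar of $H^{(p)}$ over $\mathbb F_p$ has length at least $p\delta$. Moreover $N(\phi^p;\mathbb F_p)=N(\phi;\mathbb F_p)$.*

The last assertion is a case of the Ginzburg–Gürel persistence theorem [GG]. It comes out of the same count.

*Proof.* Fix $0<R<p\delta$. Choose 1-periodic data $(H_\nu,J_\nu)\to(H,J)$ in $C^\infty$, with $H_\nu$ and $H_\nu^{(p)}$ nondegenerate and $J_\nu$ as in Lemma 4. All assertions below are for large $\nu$. By (ii), the matrix $1+A+\dots+A^{p-1}$ is invertible for each $A=D\phi_x$.

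*Step 1: every $p$-periodic orbit of $H_\nu$ is iterated.* We use an identity of Shub and Sullivan [SS]. By (i), any sequence $y_\nu\in\mathrm{Fix}(\phi_\nu^p)$ subconverges to some $x\in\mathrm{Fix}(\phi)$. In a chart at $x$, put $w=\phi_\nu(y_\nu)-y_\nu$. Then

$$0=\sum_{j=0}^{p-1}\big(\phi_\nu^j(y_\nu+w)-\phi_\nu^j(y_\nu)\big)=\big(1+A+\dots+A^{p-1}+o(1)\big)w,$$

so $w=0$.

*Step 2: every iterated cylinder $v^p$ of energy at most $R$ has energy $o(1)$ and is regular.* The energy of $v$ is at most $R/p<\delta$. It is a difference of two points of $\mathrm{Spec}(H_\nu)$, and this set lies within $o(1)$ of $\mathrm{Spec}(H)$. Hence the energy is $o(1)$.

By compactness, any sequence of translates of such cylinders subconverges, as $\nu\to\infty$, to a trivial cylinder of $H$. Since $H$ has finitely many orbits, $v$ is uniformly $C^1$-close to a single orbit $x$. In a 1-periodic trivialization near $x$, the linearized operator of $v^p$ is

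$$D_S=\partial_s+J_0\partial_t+S(s,t).$$

Here $S$ is 1-periodic in $t$ and uniformly close to the coefficient $S_x(t)$ of the trivial cylinder over $x$.

Split $p$-periodic sections into the 1-periodic ones and those with $\sum_{j\in G}\xi(s,t+j)=0$. The operator $D_S$ preserves this splitting. On the first summand it is the operator of $v$, which is onto.

On loops with $\sum_j\xi(t+j)=0$, the self-adjoint operator $J_0\partial_t+S_x$ has no kernel, since a kernel element satisfies $(1+A+\dots+A^{p-1})\xi(0)=0$. Hence $D_{S_x}:W^{1,2}\to L^2$ is invertible on the second summand. So is the nearby operator $D_S$. Thus $v^p$ is regular.

*Step 3: counting modulo $p$.* Let $I$ be a window for $H^{(p)}$ of length at most $R$. By Step 2 and Lemmas 4 and 5, we can compute $CF^I(H_\nu^{(p)})$ using $J_\nu$. By Step 1, $G$ fixes every generator. By Lemma 4(a), it acts freely on the non-iterated cylinders between two given generators, taken modulo translation. It preserves their signs, so they cancel modulo $p$.

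The remaining cylinders have energy $o(1)$. The complex therefore splits into the complexes of small windows around the points of $I\cap\mathrm{Spec}(H^{(p)})$. So $\dim HF^I(H^{(p)})$ is the total number of bar endpoints in $I$. By (1), no bar has both endpoints in $I$. As $I$ and $R<p\delta$ were arbitrary, the first assertion follows.

*Step 4: local homology.* The local complexes of $x$ and $x^p$ have the same generators, and modulo $p$ the second counts only the covers $v^p$. For all $S$ in a convex neighbourhood of $S_x$, the splitting in Step 2 identifies the kernels and cokernels in periods $1$ and $p$, compatibly with gluing.

Thus $\operatorname{ind}v^p=\operatorname{ind}v$, and the signs of the $v^p$ come from a coherent orientation of the 1-periodic local problem. Two such orientations differ only by signs of generators [FH]. So the two local complexes are isomorphic up to a degree shift. ∎

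**Proof of the Theorem when $\operatorname{char}\mathbb K=0$.** For all large primes $p$:

- $QH_{ev}$ is reduced over $\mathbb F_p$, by Lemma 1;
- $\dim H_*(M;\mathbb F_p)=\dim H_*(M;\mathbb K)$;
- condition (ii) holds, and $p\delta>4n$.

Suppose that for such a $p$ there is no simple contractible $p$-periodic point. Then every point of $\mathrm{Fix}(\phi^p)$ is fixed by $\phi$, and its 1-periodic orbit is contractible by Lemma 2. So (i) holds. Proposition 6 and universal coefficients give

$$N(\phi^p;\mathbb F_p)=N(\phi;\mathbb F_p)\ge N(\phi;\mathbb K)>\dim H_*(M;\mathbb F_p).$$

By (F2), $H^{(p)}$ has a finite bar. Its length is at least $p\delta>4n$, contradicting Proposition 3. ∎

## 6. Positive characteristic

Now $p$ is fixed and we must pass to the iterates $\phi^{p^m}$. The action gap never exceeds $\lambda$, so Proposition 6 alone does not give unbounded bars. We prove the following Smith inequality. The use of windows, and the integration after it, follow [Al] and its appendix.

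**Proposition 7.** *Suppose $\pi_1(M)$ has no element of order $p$. For every $H$ and every window $I$ for $H^{(p)}$,*

$$\dim HF^I(H^{(p)})\ \ge\ \sum_{j=0}^{p-1}\dim HF^{(I+j\lambda)/p}(H).\tag{2}$$

The intervals on the right are windows for $H$, because $p\,\mathrm{Spec}(H)+\lambda\mathbb Z\subset\mathrm{Spec}(H^{(p)})$.

**Proof of the Theorem when $\operatorname{char}\mathbb K=p$.** Reducedness and the dimension counts pass to the prime field, so take $\mathbb K=\mathbb F_p$. Proposition 7 applies by Lemma 2. Suppose that $\phi$ has finitely many contractible periodic points.

Let $\beta_i$ be the lengths of the finite bars of $H$, up to translation, and put $\beta_{\rm tot}(H)=\sum\beta_i$. This is positive by (F2). By (1),

$$\int_0^\lambda\dim HF^{(a,a+r)}(H)\,da=Br+2\sum_i\min(\beta_i,r).$$

Integrate (2) with $I=(a,a+pr)$ over $a\in[0,\lambda]$. The right side becomes $p$ times the integral above. Taking $r$ large gives $\beta_{\rm tot}(H^{(p)})\ge p\,\beta_{\rm tot}(H)$. Iterating, and using Proposition 3,

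$$0<p^m\beta_{\rm tot}(H)\le\beta_{\rm tot}(H^{(p^m)})\le 2n\big(N(\phi^{p^m};\mathbb F_p)-B\big).$$

The increasing sets $\mathrm{Fix}(\phi^{p^m})$ stabilize. Also, for any number $\rho$, the power $\rho^{p^m}$ is a primitive $p$-th root of unity for at most one $m$. So $\phi^{p^m}$ satisfies (i) and (ii) for large $m$. By Proposition 6, $N(\phi^{p^m};\mathbb F_p)$ is eventually constant. This is a contradiction. ∎

It remains to prove Proposition 7.

### 6.1. Making the symmetry strict

**Lemma 8.** *Every $H$ is a $C^1$-limit of Hamiltonians $H'$ whose 1-periodic orbits are all hyperbolic and for which $H'^{(p)}$ is nondegenerate.*

*Proof.* We may assume $H$ is nondegenerate. Take a Darboux chart centred at $x\in\mathrm{Fix}(\phi)$. The matrix $A=D\phi_x$ lies in

$$Sp^*=\{A\in Sp(2n):\det(A-1)\ne0\}.$$

Fix a cutoff $\chi$ supported in the unit ball and equal to 1 near 0. For a small quadratic form $Q$, let $g$ be the time-one map of $\chi(z/\rho)Q(z)$. This function is $O(\rho)$ in $C^1$, so $\phi g$ is generated by a Hamiltonian within $O(\rho)$ of $H$ in $C^1$. Also $|g(z)-z|\le c\|Q\||z|$, with $c$ independent of $\rho$. On $|z|\le\rho$,

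$$\phi g(z)-z=(A-1)z+A(g(z)-z)+O(\rho|z|).$$

If $c\|Q\|\,\|A\|\,\|(A-1)^{-1}\|<\frac12$ and $\rho$ is small, then $\phi g$ has the same fixed points as $\phi$. Its derivative at $x$ is $A\exp(X_Q)$.

The allowed size of $Q$ is uniform on compact subsets of $Sp^*$. Finitely many such steps, each arbitrarily $C^1$-small on the Hamiltonian, therefore move $A$ to any matrix in its component. The two components of $Sp^*$ are distinguished by the sign of $\det(A-1)$ [SZ]. Each contains a hyperbolic matrix made of blocks $\pm\operatorname{diag}(2,\frac12)$.

Do this at each fixed point. A final $C^\infty$-small perturbation makes the $p$-th iterate nondegenerate and preserves hyperbolicity. ∎

By (F1), it suffices to prove (2) for $H$ as in Lemma 8. Choose $J$ as in Lemma 4. By the assumption on $\pi_1(M)$, iterated orbits cover contractible ones. Hyperbolic orbits satisfy $\mu(\bar x^p)=p\mu(\bar x)$. So every nontrivial iterated cylinder has

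$$\operatorname{ind}v^p=p\operatorname{ind}v\ge2 .$$

Lemma 5 now applies with $R=\infty$. **Thus $G$ acts on the ordinary Floer complex $C'=CF(H^{(p)},J)$.** Moreover, every nontrivial cylinder of period 1 or $p$ has positive index.

### 6.2. Comparison with the tensor power

Let $T=CF(H,J)^{\otimes p}$, with tensor product over $\Lambda$. Filter it by total action, and let $G$ permute the factors cyclically with Koszul signs.

Let $EG=G*G*\cdots$ be the infinite join. Its vertices are the pairs $(g,i)\in G\times\mathbb N$, and its simplices are the finite sets of vertices with distinct $i$. It is contractible, and $G$ acts freely on it. Let $E$ be its simplicial chain complex over $\mathbb F_p$. Put $d=n(p-1)$.

**Lemma 9.** *There is a homogeneous, $G$-equivariant, $\Lambda$-linear chain map $f:E\otimes T\to C'$ that does not increase action and satisfies*

$$f(\sigma\otimes\bar x^{\otimes p})=e_x(\sigma)\,\bar x^p+\text{terms of lower action}.$$

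*Here $e_x$ is an invariant cocycle on $E$ representing a nonzero class in $H^d(G;\mathbb F_p)$.*

The surface below and the study of its zero-energy solutions come from [Se, ShZ]. The last step is a standard obstruction-bundle argument.

*Proof. The map.* Identify the cylinder with $\mathbb C^*$ by $e^{2\pi(s+it)}$. Let $\Sigma=\mathbb C\setminus\{z^p=1\}$, and map it to $\mathbb C^*$ by $z\mapsto z^p-1$. This is a branched $G$-cover. It has $p$ inputs, which $G$ permutes, and one output of period $p$, which $G$ rotates. Pull back $H$, $J$ and $dt$, and consider

$$(du-X_H\otimes dt)^{0,1}=Y(z,u),\qquad u:\Sigma\to M.\tag{3}$$

The term $Y$ ranges over a small invariant ball in a Floer $C_\varepsilon$-space of inhomogeneous terms supported over $|z|\le\frac12$.

Choose generic $Y_0,Y_1,\dots$ in this ball. Send the vertex $(g,i)$ to $gY_i$, and extend affinely. This gives an equivariant family of equations (3) over $EG$. The vertices of each simplex vary independently, so by Sard–Smale the moduli spaces over all simplices are regular.

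Define $f(\sigma\otimes\,\cdot\,)$ by counting rigid solutions over $\sigma$. Breaking off a cylinder costs at least 1 in index, and bubbling costs at least 2. So the zero-dimensional spaces are finite. The ends of the one-dimensional spaces come only from faces of $\sigma$ and from index-one cylinders, which are regular. Hence $f$ is an equivariant chain map.

The pulled-back Hamiltonian connection is flat, so

$$\tfrac12\|du-X_H\otimes dt\|_{L^2}^2=(\text{action drop})+\|Y(\cdot,u)\|_{L^2}^2 .$$

The possible action drops form a closed discrete set. If the ball is small, $f$ therefore does not increase action.

*The leading term.* By this identity and compactness, solutions with inputs $\bar x^{\otimes p}$ and no action drop converge, as $Y\to0$, to the unique such solution of zero energy. This is $u_x=x(t)$, and its output is $\bar x^p$. Its linearized operator is $D\xi=(\nabla\xi)^{0,1}$, where $\nabla$ is the flat symplectic connection pulled back from the linearized flow along $x$. We have

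$$\operatorname{ind}D=p\mu(\bar x)-\mu(\bar x^p)-n(p-1)=-d .$$

If $D\xi=0$, then flatness, exponential decay and Stokes' theorem give

$$\int|\nabla\xi|^2=\int d\big(\omega(\xi,\nabla\xi)\big)=0.$$

So $\xi$ is parallel and decays, and hence $\xi=0$. Thus $V=(\operatorname{im}D)^\perp$ is a real representation of $G$ of dimension $d$.

An invariant element of $V$ descends to an $L^2$ form on the cylinder, because the $L^2$ norm of 1-forms is conformally invariant. This form is orthogonal to the image of the operator of the trivial cylinder over $x$. That operator is onto, so $V^G=0$.

By the implicit function theorem, for each small $Y$ there is a unique map near $u_x$ that solves (3) up to an error $\kappa(Y)\in V$. The map $\kappa$ is smooth and equivariant. Its zeros correspond to the solutions near $u_x$, with the same regularity and, for a suitable orientation of $V$, the same signs.

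So $e_x(\sigma)$ counts the zeros on $\sigma$ of an equivariant map $EG\to V$. It therefore represents the mod $p$ Euler class of $V$. Since $V^G=0$, the representation $V$ is a sum of nontrivial complex characters, or of sign representations if $p=2$. Its Euler class is a nonzero multiple of a power of the polynomial generator of $H^*(G;\mathbb F_p)$. ∎

### 6.3. Proof of Proposition 7

For a bounded-below complex $P$ of $\mathbb F_p[G]$-modules, put $H_i^G(P)=H_i(E\otimes_GP)$. We use these elementary facts [Br]:

- $H^G_*$ preserves quasi-isomorphisms and has long exact sequences.
- For a module placed in one degree and for large $i$, the group $H^G_i$ is zero if the module is free, and one-dimensional if the module is $\mathbb F_p$.
- Cap product with a nonzero class in $H^d(G;\mathbb F_p)$ is an isomorphism in large degrees, since $d$ is even or $p=2$.

Every finite-dimensional module has a filtration with quotients $\mathbb F_p$. Hence $\dim H_i^G(P)\le\dim H_*(P)$ for finite-dimensional $P$.

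Consider the subquotients of $T$ and $C'$ at a single action value. Their differentials vanish. Each is a sum of free modules and trivial lines. The trivial lines are spanned by the elements $q^j\bar x^{\otimes p}$ and $q^j\bar x^p$ of that action, respectively. By Lemma 9, $f$ induces cap product with $[e_x]$ between corresponding lines, and zero between the others. So it is an isomorphism on $H^G_*$ in large degrees.

Only finitely many action values lie in $I$. By the five lemma, the same conclusion holds for $f:E\otimes T^I\to C'^{\,I}$. Since $E\otimes T^I$ is quasi-isomorphic to $T^I$, for large $i$ we get

$$\dim H_i^G(T^I)\le\dim HF^I(H^{(p)}).\tag{4}$$

By (F2), write $CF(H)=\bigoplus_\alpha\Lambda\otimes P_\alpha$, where each $P_\alpha$ is $\mathbb F_p\xi$ or $\mathbb F_p\zeta\to\mathbb F_p\eta$. Then

$$\bigoplus_{\alpha,\ j\in\mathbb Z}\big(q^jP_\alpha^{\otimes p}\big)^I$$

is a direct summand of the $G$-complex $T^I$.

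Up to signs, $G$ permutes the basis of $q^jP_\alpha^{\otimes p}$ freely, except for the one or two pure powers. These have action $pc-j\lambda$, where $c$ is an endpoint of the bar of $P_\alpha$. If exactly one of them has action in $I$, filtering by degree shows that this summand contributes 1 to $\dim H_i^G(T^I)$ for large $i$.

This happens precisely when the bar has exactly one endpoint in $(I+j\lambda)/p$. Group the integers $j$ by their residue modulo $p$. By (1), the number of such pairs $(\alpha,j)$ is the right side of (2). Together with (4), this proves Proposition 7 and completes the proof of the Theorem. ∎
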